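\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newcommand{\w}{\omega}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\US}{\overline{\mathcal{U}}}
\newcommand{\VS}{\overline{\mathcal{V}}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\lk}{\leq_{\mathrm{K}}}
\newcommand{\lrk}{\leq_{\mathrm{RK}}}
\newcommand{\clt}{\leq_{\mathrm{LT}}}
\newcommand{\glt}{\leq_{\mathrm{LT}}^{\mathsf{o}}}
\newcommand{\elt}{\equiv_{\mathrm{LT}}^{\mathsf{o}}}
\newcommand{\Vod}{\mathcal{V}^{\otimes[\delta]}}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\ep}{\varepsilon}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\ans}{\mathsf{answer}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{maintheorem}{Theorem}
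\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{problem}{Problem}

\begin{document}

\title{Majority Operators and the Gamified Kat\v{e}tov Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kihara and Ng proved that the Gamified Kat\v{e}tov order is a preorder on upper
sets over $\w$, that it can be described by well-founded Fubini powers and by a
game, and that its computable version is the Lawvere--Tierney order on basic
topologies in the Effective Topos. We give a short, self-contained proof of
this theorem. The proof passes through a condition which mentions neither trees
nor games and is visibly transitive: any program that merges $\V$-majorities of
solutions into one solution can be uniformly converted into a program that
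merges $\U$-majorities. One cycle of four implications, relative to an oracle,
gives all the characterisations together. The only results used without proof
are the $s$-$m$-$n$ theorem, the recursion theorem, and the soundness of
realisability.
\end{abstract}

\maketitle

An upper set $\V\subseteq\Pw$ can be read as a voting rule, whose members are
the majorities. Suppose we have a list of programs, and a $\V$-majority of them
return a solution to some problem. We should like to merge the list into a
single solution. This paper is organised around one question: when does the
ability to do so for $\V$ give the ability to do so for another rule $\U$?

The question belongs equally to the combinatorics of filters and to the
Effective Topos $\Eff$. For the second reading we need only the following
definition, with realisability as in Convention~\ref{con:real}.

\begin{definition}
A \emph{Lawvere--Tierney (LT) topology} in $\Eff$ is a map
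$j\colon\Pw\to\Pw$ for which
\[
(p\to q)\to(jp\to jq),\qquad p\to jp,\qquad jjp\to jp
\]
are valid. A map satisfying the first condition is \emph{monotone}. For maps
$j,k$, write $j\clt k$ if $jp\to kp$ is valid.
\end{definition}

\section{Introduction}

Hyland \cite{Hyl82} showed that the Turing degrees embed into the $\clt$-order.
Lee and van Oosten \cite{LvO13} attached a \emph{basic} topology $j_\V$ to each
family $\V$ of subsets of $\w$, and Kihara \cite{Kih23} described the whole
order by a three-player game. Kihara and Ng \cite{KN26} then linked this picture
to set theory, through their \emph{Gamified Kat\v{e}tov order} $\glt$. The known
arguments behind that link fall into three layers.

\begin{itemize}
\item \textbf{From topologies to computations.} Lee and van Oosten identify
$j_\V$ with an inductively generated set, following Pitts \cite{Pit81}. They
represent its elements by well-founded trees called \emph{sights}, and then
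translate between two ways of coding these \cite[\S\S 2, 4]{LvO13}. Kihara
builds a topology from winning strategies and proves that it is the least one
with the required property \cite[\S 3]{Kih23}. Ahman and Bauer \cite{AB26} give
a type-theoretic account, based on inductively defined oracle modalities.

\item \textbf{Transitivity.} For computable strategies, this is proved by
running one strategy inside another \cite[\S 2]{Kih23}, \cite{ASM26}. Kihara and
Ng transfer it to $\glt$ by passing to sequences of upper sets, adjoining a
Turing oracle as a summand, and simulating the game in both directions
\cite[\S 6.2]{KN26}.

\item \textbf{Trees, Fubini powers and games.} These are compared by two further
equivalences \cite[\S\S 3.3--3.4]{KN26}.
\end{itemize}

\begin{problem}\label{prob:one}
Can a single argument do the work of all three layers?
\end{problem}

\subsection*{Discussion of Main Results}
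Our goal is the following, which is Theorem~A of \cite{KN26}. All terms are
defined in Sections~\ref{sec:conv} and~\ref{sec:circle}.

\begin{maintheorem}[Kihara--Ng]\label{thm:A}
The relation $\glt$ is a preorder on upper sets over $\w$. Moreover, for upper
sets $\U,\V$:
\begin{enumerate}[label=(\roman*)]
\item $\U\glt\V$ iff $\U\lk\Vod$ for some $\V$-fence $\delta$. We always have
$\V\elt\V\otimes\V$, and $\glt$ is strictly coarser than both $\lk$ and $\lrk$.
\item $\U\glt\V$ iff Player II has a winning strategy in the finite-query
Kat\v{e}tov game $\mathfrak{G}(\U,\V)$.
\item $\U$ is below $\V$ in the computable Gamified Kat\v{e}tov order iff
$j_\U\clt j_\V$.
\end{enumerate}
\end{maintheorem}

We answer Problem~\ref{prob:one} by adding one more characterisation. Let
$G_\V(q)$ be the set of programs $e$ whose output lies in $q$ for a
$\V$-majority of inputs. A \emph{$\V$-majority operator} for $q$ is a program
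sending $G_\V(q)$ into $q$.

\begin{maintheorem}\label{thm:B}
Let $\U,\V$ be upper sets and $\alpha$ an oracle. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Trees.} Some $\alpha$-computable $\Phi$ witnesses $\U\glt\V$.
\item \emph{Fubini powers.} Some $\alpha$-computable map witnesses $\U\lk\Vod$,
for an $\alpha$-decidable $\V$-fence $\delta$.
\item \emph{Games.} Player II has a winning strategy in $\mathfrak{G}(\U,\V)$
in which Player II$_0$ is $\alpha$-computable.
\item \emph{Majorities.} The formula $(G_\V(q)\to q)\to(G_\U(q)\to q)$ is
$\alpha$-valid.
\end{enumerate}
\end{maintheorem}

Condition (4) says that one program turns every $\V$-majority operator, for any
set $q$, into a $\U$-majority operator for the same $q$. It is transitive because
programs compose. Without an oracle, it is equivalent to $j_\U\clt j_\V$ by
propositional logic. Theorem~\ref{thm:A} therefore reduces to the cycle
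$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$.

This removes several constructions from the proof. We never run one strategy
inside another, and we never have to show that strategies form a topology. There
are no sights, ordinal stages or sums of oracles, and the recursion theorem is
used once. Section~\ref{sec:seq}, which is not needed for Theorem~\ref{thm:A},
shows that the same argument covers all non-trivial LT topologies.

\subsection*{Sources of the argument}
The formula for $j_\V$ and the first half of Lemma~\ref{lem:logic} are standard
\cite[Proposition 1.2]{LvO13}. It is folklore that topologies can be compared
through their closed propositions; for oracle modalities see
\cite[\S\S 3--4]{AB26}. The closest precedent for Steps 3 and 4 below is the
argument, essentially due to Pitts, in \cite[Proposition 2.1]{LvO13}. It uses the
recursion theorem in one direction and instantiates a propositional quantifier
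in the other; compare also \cite[\S 3]{Kih23}. Steps 1 and 2 are effective
versions of translations in \cite{KN26}, and the view of $\glt$ as a
relativisation of $\clt$ is Theorem~D there. Our contribution is to connect
condition (4) directly to the game and to Turing functionals. The intermediate
objects are then unnecessary, and transitivity needs no construction of its own.

\section{Notation and Conventions}\label{sec:conv}

We work in ZFC.

\begin{convention}[Strings and Trees]
Finite strings and pairs of natural numbers are identified with natural numbers
by fixed computable bijections. We write $\ep$ for the empty string, $|\sigma|$
for length, and $\fr$ for concatenation. A \emph{tree} is a set of finite
strings that contains $\ep$ and is closed under prefixes. Its set of infinite
paths is $[T]$.
\end{convention}

\begin{convention}[Partial Continuous Functions]
A partial map $\varphi$ from finite strings to $\w$ is \emph{coherent} if it
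takes equal values on comparable strings in its domain. It determines a
\emph{partial continuous function} $\Phi$ on infinite strings, where $\Phi(p)=y$
iff $\varphi(\tau)=y$ for some prefix $\tau$ of $p$. We call $\Phi$
\emph{$\alpha$-computable} if $\varphi$ can be chosen partial
$\alpha$-computable.
\end{convention}

\begin{convention}[Upper Sets]
An \emph{upper set} is a family $\V\subseteq\Pw$ closed under supersets, with
$\w\in\V$ and $\emptyset\notin\V$. The \emph{Kat\v{e}tov order} $\U\lk\V$ holds
if some $h\colon\w\to\w$ satisfies $A\in\U\Rightarrow h^{-1}[A]\in\V$ for all
$A$. The \emph{Rudin--Keisler order} $\lrk$ requires $\Leftrightarrow$ instead.
For $A\subseteq\w^2$ put $A_{(m)}=\{x\mid (m,x)\in A\}$. The \emph{Fubini
product} is defined by
\[
A\in\U\otimes\V\iff\{m\mid A_{(m)}\in\V\}\in\U .
\]
\end{convention}

\begin{convention}[Realisability]\label{con:real}
Given an oracle $\alpha$, let $e\cdot x$ be the value at $x$ of the $e$th
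partial $\alpha$-computable function. Application associates to the left, and
``$e\cdot x\in q$'' includes the assertion that $e\cdot x$ is defined. We write
$\lambda x.t$ for the index supplied by the $s$-$m$-$n$ theorem; it is always
defined. For $p,q\subseteq\w$ put
\[
p\to q=\{e\mid e\cdot x\in q\text{ for all }x\in p\},\qquad
p\wedge q=\{\langle x,y\rangle\mid x\in p,\ y\in q\},
\]
and interpret $\forall q$ as intersection over all $q\subseteq\w$. A formula is
\emph{$\alpha$-valid} if one number belongs to it for all values of its free
variables, and \emph{valid} if this holds with the empty oracle. Intuitionistic
reasoning with $\to,\wedge,\forall$ preserves validity \cite{vO08}.
\end{convention}

\section{Closing the Circle}\label{sec:circle}

\subsection{The Order in Three Forms}
These definitions come from \cite[\S 3]{KN26}. A node $\sigma$ of a tree $T$ is
\emph{$\V$-branching} if $\{x\mid\sigma\fr x\in T\}\in\V$, and $T$ is
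\emph{$\V$-branching} if all its nodes are. Since $\emptyset\notin\V$, every
node of such a tree lies on an infinite path.

\begin{definition}[Trees]
A partial continuous $\Phi$ \emph{secures} $A\subseteq\w$ (with respect to $\V$)
if there is a $\V$-branching tree $T$ such that $\Phi(p)$ is defined and lies in
$A$ for all $p\in[T]$. We write $\U\glt\V$ if a single $\Phi$ secures every
$A\in\U$, and call $\Phi$ a \emph{witness}. We write $\U\elt\V$ if also
$\V\glt\U$.
\end{definition}

\begin{definition}[Fubini Powers]
Let $\delta$ be an antichain of finite strings. A tree $T$ is
\emph{$\V$-branching up to $\delta$} if every node of $T\setminus\delta$ is
$\V$-branching and every $p\in[T]$ has a prefix in $\delta$. If such a tree
exists, $\delta$ is a \emph{$\V$-fence}. The \emph{$\delta$-Fubini power} $\Vod$
is the upward closure in $\Pw$ of the family of sets $T\cap\delta$, for $T$ of
this kind.
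\end{definition}

Thus $h$ witnesses $\U\lk\Vod$ iff each $A\in\U$ has a tree $T$, $\V$-branching
up to $\delta$, with $h[T\cap\delta]\subseteq A$.

\begin{definition}[Games]
In $\mathfrak{G}(\U,\V)$, Player I faces a team II consisting of II$_0$ and
II$_1$. Player I opens with some $A\in\U$. A \emph{position} is the string
$\sigma$ of numbers that Player I has played since.
\begin{itemize}
\item Player II$_0$ sees only $\sigma$. The available moves are $\ask$ and
$\ans(y)$ for $y\in\w$. The first move must be $\ask$, and an answer ends the
play.
\item After $\ask$, Player II$_1$, who sees $A$ and $\sigma$, picks $B\in\V$.
Player I picks $x\in B$, and the position becomes $\sigma\fr x$.
\end{itemize}
A strategy for II is a pair of partial functions, $\psi(\sigma)$ for II$_0$ and
$\eta(A,\sigma)$ for II$_1$. It is \emph{winning} if, against all legal moves of
Player I, it always supplies a legal move and the play ends with an answer in
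$A$. The \emph{computable Gamified Kat\v{e}tov order} requires a winning
strategy with $\psi$ partial computable.
\end{definition}

\subsection{Majority Operators and the $\clt$-order}

\begin{definition}
For an upper set $\V$ and $q\subseteq\w$, put
\[
G_\V(q)=\bigcup_{B\in\V}(B\to q)
=\bigl\{e \bigm| \{x\mid e\cdot x\in q\}\in\V\bigr\}.
\]
The elements of $G_\V(q)\to q$ are the \emph{$\V$-majority operators} for $q$.
\end{definition}

In this subsection the oracle is empty. The map $G_\V$ is monotone, by
composition of programs. The basic topology of $\V$ is, by definition, the
$\clt$-least LT topology above $G_\V$. Lee and van Oosten represent it by
\begin{equation}\label{eq:j}
j_\V(p)\;=\;\forall q.\ \bigl((p\to q)\wedge(G_\V(q)\to q)\bigr)\to q ,
\end{equation}
and we include the verification.

\begin{lemma}\label{lem:logic}
Formula \eqref{eq:j} defines the least LT topology above $G_\V$. Moreover,
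$j_\U\clt j_\V$ iff $(G_\V(q)\to q)\to(G_\U(q)\to q)$ is valid.
\end{lemma}

\begin{proof}
We reason intuitionistically, writing $G=G_\V$ and $j=j_\V$. Call $q$
\emph{$\V$-closed} if $Gq\to q$. Then $jp$ asserts every $\V$-closed consequence
of $p$. So $j$ is monotone, $p\to jp$, and
\begin{equation}\label{eq:closed}
jq\to q\qquad\text{whenever $q$ is $\V$-closed.}
\end{equation}
If $q$ is a $\V$-closed consequence of $p$, then $jp$ implies $q$, so $G(jp)$
implies $Gq$ and hence $q$. Thus $jp$ is itself $\V$-closed. This gives
$jjp\to jp$ by \eqref{eq:closed}, and $Gp\to jp$ by monotonicity of $G$.
Finally, if $k$ is a topology above $G$, then $G(kp)$ implies $kkp$ and hence
$kp$. So $kp$ is a $\V$-closed consequence of $p$, and $jp\to kp$.

If every $\V$-closed $q$ is $\U$-closed, then $j_\U(p)\to j_\V(p)$ by
\eqref{eq:j}. Conversely, let $j_\U\clt j_\V$ and let $q$ be $\V$-closed. Then
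$G_\U(q)$ implies $j_\U(q)$, hence $j_\V(q)$, hence $q$ by \eqref{eq:closed}.
\end{proof}

\subsection{The Cycle}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
All computations are relative to $\alpha$.

\medskip\noindent
\emph{Step 1: $(1)\Rightarrow(2)$.}
Let the witness $\Phi$ be determined by the partial computable map $\varphi$.
Call $\sigma$ \emph{settled} if $\varphi(\tau)$ halts within $|\sigma|$ steps
for some prefix $\tau$ of $\sigma$. The minimal settled strings form a decidable
antichain $\delta$. For $\sigma\in\delta$ put $h(\sigma)=\varphi(\tau)$, which
by coherence does not depend on $\tau$. Put $h=0$ elsewhere. Then $\Phi(p)$ is
defined iff $p$ has a prefix $\sigma\in\delta$, and in that case
$\Phi(p)=h(\sigma)$.

Given $A\in\U$, let $T$ be a tree by which $\Phi$ secures $A$. Then $T$ is
$\V$-branching up to $\delta$; in particular $\delta$ is a $\V$-fence. Each node
of $T\cap\delta$ lies on a path of $T$, so $h[T\cap\delta]\subseteq A$.

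\medskip\noindent
\emph{Step 2: $(2)\Rightarrow(3)$.}
For each $A\in\U$ fix $T_A$, $\V$-branching up to $\delta$, with
$h[T_A\cap\delta]\subseteq A$. The compulsory first question is spent idly:
II$_1$ picks $\w$ and the reply is ignored. Let $\sigma$ be the string of later
replies. While $\sigma\notin\delta$, Player II$_0$ asks and Player II$_1$ picks
$\{x\mid\sigma\fr x\in T_A\}\in\V$. Once $\sigma\in\delta$, Player II$_0$
answers $h(\sigma)$. The string $\sigma$ stays in $T_A$, and no infinite path of
$T_A$ avoids $\delta$. So the play ends, with an answer in $A$.

\medskip\noindent
\emph{Step 3: $(3)\Rightarrow(4)$.}
Let $(\psi,\eta)$ be winning, with $\psi$ partial computable. The recursion
theorem gives a partial computable $F$ with
\[
F(n,e,\sigma)\simeq
\begin{cases}
e\cdot y&\text{if }\psi(\sigma)=\ans(y),\\
n\cdot\bigl(\lambda x.F(n,e,\sigma\fr x)\bigr)&\text{if }\psi(\sigma)=\ask .
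\end{cases}
\]
We claim that $\lambda n.\lambda e.F(n,e,\ep)$ realises (4). Fix $q$, a
$\V$-majority operator $n$ for $q$, and $e\in G_\U(q)$. Then
$A=\{y\mid e\cdot y\in q\}$ lies in $\U$. Call $\sigma$ \emph{good} if
$F(n,e,\sigma)\in q$, and \emph{bad} otherwise. We must show that $\ep$ is good.

Let Player I open with $A$ against $(\psi,\eta)$, and suppose the play reaches a
bad position $\sigma$. Player II$_0$ does not answer there, since the answer
would lie in $A$ and make $\sigma$ good. So II$_0$ asks, and II$_1$ picks some
$B\in\V$. If $\sigma\fr x$ were good for all $x\in B$, then
$\lambda x.F(n,e,\sigma\fr x)$ would lie in $G_\V(q)$. The operator $n$ would
send it into $q$, and $\sigma$ would be good. Hence Player I can move to another
bad position. If $\ep$ were bad, Player I could thus make the play last forever,
which is impossible against a winning strategy.

\medskip\noindent
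\emph{Step 4: $(4)\Rightarrow(1)$.}
Let $c$ realise (4). Write $\Phi_d(p)$ for the output of the $d$th oracle
machine on input $0$ with oracle $\alpha\oplus p$. Each $\Phi_d$ is an
$\alpha$-computable partial continuous function. By the $s$-$m$-$n$ theorem
there are indices $\ell,n$ of total functions such that
\[
\Phi_{\ell\cdot y}(p)=y,\qquad\qquad
\Phi_{n\cdot e}(x\fr p)\simeq\Phi_{e\cdot x}(p).
\]
Fix $A\in\U$ and apply (4) to the set
\[
q_A=\{d\mid\Phi_d\text{ secures }A\}.
\]
For $y\in A$, the constant function $\Phi_{\ell\cdot y}$ secures $A$ by the full
tree. Hence $\ell\in G_\U(q_A)$.

Next, $n$ is a $\V$-majority operator for $q_A$. Indeed, suppose
$B=\{x\mid e\cdot x\in q_A\}\in\V$. For $x\in B$, pick a tree $T_x$ by which
$\Phi_{e\cdot x}$ secures $A$. The tree
$\{\ep\}\cup\{x\fr\sigma\mid x\in B,\ \sigma\in T_x\}$ is $\V$-branching, and
$\Phi_{n\cdot e}$ secures $A$ by it.

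It follows that $d=c\cdot n\cdot\ell$ lies in $q_A$. None of $c,n,\ell$ depends
on $A$, so $\Phi_d$ secures every $A\in\U$.
\end{proof}

\subsection{The Kihara--Ng Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Any partial function on $\w$ is computable relative to an oracle for its graph.
So, letting $\alpha$ vary in Theorem~\ref{thm:B}, we obtain the equivalences in
(i) and (ii). Taking $\alpha$ empty and applying Lemma~\ref{lem:logic}, we
obtain (iii).

\medskip\noindent
\emph{Preorder.}
The identity program realises (4) when $\U=\V$. If
$\U\glt\V\glt\mathcal{W}$, choose one oracle $\alpha$ computing both witnesses.
Let $c$ and $c'$ realise (4) for $(\U,\V)$ and $(\V,\mathcal{W})$ respectively.
Then $\lambda n.\,c\cdot(c'\cdot n)$ realises (4) for $(\U,\mathcal{W})$.

\medskip\noindent
\emph{The rest of (i).}
Clearly $\lrk$ implies $\lk$. If $h$ witnesses $\U\lk\V$, then
$p\mapsto h(p(0))$ witnesses $\U\glt\V$: given $A$, restrict the first entry to
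$h^{-1}[A]$ and leave the others free. The first projection witnesses
$\V\lk\V\otimes\V$. In the other direction, $p\mapsto(p(0),p(1))$ witnesses
$\V\otimes\V\glt\V$: given $A$, restrict the first entry to those $m$ with
$A_{(m)}\in\V$, and the second to $A_{(m)}$. Hence $\V\elt\V\otimes\V$.

For strictness it now suffices to recall why $\C\otimes\C\not\lk\C$, where $\C$
is the cofinite filter. Suppose $h\colon\w\to\w^2$ were a witness. The
complement of a column $\{m\}\times\w$ lies in $\C\otimes\C$, so every column
has finite preimage. The range of $h$ therefore meets each column in a finite
set, and its complement lies in $\C\otimes\C$. But that complement has empty
preimage, a contradiction.
\end{proof}

\begin{conclusion}
Trees, Fubini powers and games are three ways of converting $\V$-majority
operators into $\U$-majority operators, and every uniform conversion can be put
in each of these forms. Allowing an arbitrary oracle gives $\glt$; allowing none
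gives $\clt$.
\end{conclusion}

\section{From Upper Sets to Upper Sequences}\label{sec:seq}

The proof in \cite{KN26} relies on Kihara's description of the whole
$\clt$-order \cite[Corollary 3.5]{Kih23}. We did not use that result, and we
now recover its non-trivial part from Steps 3 and 4. The oracle is empty
throughout.

An \emph{upper sequence} is a family $\VS=(\V_i)_{i\in J}$ of upper sets with
$J\subseteq\w$. Given also $\US=(\U_a)_{a\in I}$, modify the game as follows.
Player I opens with $a\in I$ and $A\in\U_a$, and II$_0$ is shown $a$. A question
now has the form $\ask(i)$ with $i\in J$, after which II$_1$ picks from $\V_i$.
No question is compulsory. This is Kihara's game, with Merlin, Arthur and Nimue
as I, II$_0$ and II$_1$. Put
\[
G_{\VS}(q)=\{\langle i,e\rangle\mid i\in J,\ e\in G_{\V_i}(q)\}
\]
and define $j_{\VS}$ by \eqref{eq:j}. Lemma~\ref{lem:logic} still applies, since
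its proof used only monotonicity.

\begin{theorem}[Kihara]
Player II has a winning strategy with II$_0$ computable iff
$j_{\US}\clt j_{\VS}$. Moreover, every LT topology $k$ with
$k(\emptyset)=\emptyset$, that is, every non-trivial one, is equivalent to some
$j_{\VS}$.
\end{theorem}

\begin{proof}
Suppose $\psi(a,\sigma)$ is the computable part of a winning strategy. Define
\[
F(n,\langle a,e\rangle,\sigma)\simeq
\begin{cases}
e\cdot y&\text{if }\psi(a,\sigma)=\ans(y),\\
n\cdot\langle i,\lambda x.F(n,\langle a,e\rangle,\sigma\fr x)\rangle
&\text{if }\psi(a,\sigma)=\ask(i).
\end{cases}
\]
The argument of Step 3, with Player I opening with $a$ and
$\{y\mid e\cdot y\in q\}$, shows that $\lambda n.\lambda u.F(n,u,\ep)$ realises
$(G_{\VS}(q)\to q)\to(G_{\US}(q)\to q)$.

Conversely, let $c$ realise this formula. Read an index $d$ as the strategy
$\sigma\mapsto d\cdot\sigma$ for II$_0$. Let $q_A$ be the set of those $d$
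which, with a suitable strategy for II$_1$, force an answer in $A$. Let
$\ell\cdot y$ be the strategy that answers $y$ at once. Let
$n\cdot\langle i,e\rangle$ be the strategy that asks $i$ and, on the reply $x$,
continues as $e\cdot x$. If $A\in\U_a$, then
$\langle a,\ell\rangle\in G_{\US}(q_A)$. Also $n\in G_{\VS}(q_A)\to q_A$, since
II$_1$ can pick $\{x\mid e\cdot x\in q_A\}$ and then follow a strategy suited to
$e\cdot x$. So $c\cdot n\cdot\langle a,\ell\rangle\in q_A$ for all $A\in\U_a$.
This gives a strategy for II$_0$ which is computable uniformly in $a$.

Finally, given $k$, let $J=\bigcup_p k(p)$ and let $\V_i$ be the upward closure
of $\{p\mid i\in k(p)\}$. This is an upper set because
$k(\emptyset)=\emptyset$. The map $i\mapsto\langle i,\lambda x.x\rangle$
realises $k\clt G_{\VS}$. If $m$ realises the monotonicity of $k$, then
$\langle i,e\rangle\mapsto m\cdot e\cdot i$ realises $G_{\VS}\clt k$. So $k$ is
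the least topology above $G_{\VS}$, and is equivalent to $j_{\VS}$.
\end{proof}

\section{Further Discussion and Questions}

\begin{discussion}[Uniformity]
Any single set $q$ has a $\U$-majority operator: take a constant program if $q$
is non-empty, and any program otherwise. The content of condition (4) thus lies
in having one conversion for all $q$. By Step 4, it is enough to test the
conversion on the sets $q_A$ for $A\in\U$.
\end{discussion}

\begin{discussion}[Choice]
Choice enters the proof of Theorem~\ref{thm:A} only in selecting the trees in
Steps 2 and 4. The comparison with $\lk$ and $\lrk$ uses explicit witnesses, so
strict coarseness holds in ZF, as it does in \cite{KN26}.
\end{discussion}

\begin{problem}
Kihara and Ng separate infinitely many $\glt$-classes by labelling trees
\cite[Theorem C]{KN26}. Can these separations be proved directly from
condition (4)?
\end{problem}

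\end{document}
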